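# An exact many-point form of the Brezis–Wainger inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riesz and Bessel potentials of order $1+N/p$ of $L^p$ functions are Lipschitz up to a logarithm. We replace this two-point estimate by a formula for the best bound on any linear combination of difference quotients. The leading constant is exact, and the error is uniform in the number and position of the points. The resulting inequalities characterize the unit ball of potentials, modulo Lipschitz functions, on every subset of $\mathbb R^N$. We deduce the best constant in the estimates of Brezis–Wainger and Garg–Spector, and the optimal size estimate for difference quotients. We also show that every such potential becomes Lipschitz after an almost conformal change of variables.

## 1. Introduction

Throughout, $N\ge1$, $1<p<\infty$, and
$$q=\frac p{p-1},\qquad s=\frac Np,\qquad \alpha=1+s,\qquad \lambda=N-s=\frac Nq .$$
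Let $\mathbb S$ be the unit sphere with surface measure (counting measure if $N=1$). Put
$$\gamma_0=\frac{\Gamma(\frac\lambda2)}{2^s\pi^{N/2}\Gamma(\frac s2)},\qquad \gamma_1=\frac{\Gamma(\frac{\lambda+1}2)}{2^s\pi^{N/2}\Gamma(\frac{s+1}2)},$$
$$A=\gamma_1\Big(\int_{\mathbb S}|\theta_1|^q\,d\theta\Big)^{1/q},\qquad A_0=\gamma_0|\mathbb S|^{1/q},\qquad \kappa=\frac A{A_0}.$$

Let $G_\nu$ be the kernel of $(1-\Delta)^{-\nu/2}$. Let $I_\alpha$ be a radial function with $\nabla I_\alpha(x)=-\gamma_1x|x|^{-\lambda-1}$. Up to an additive constant, this is the Riesz kernel if $\alpha<N$ and a multiple of $\log(1/|x|)$ if $\alpha=N$. The range $N<\alpha<N+1$ is also allowed. We consider two classes of real functions.

* **(B)** $u=G_\alpha*f\in H^{\alpha,p}$, with $\|u\|=\|f\|_p$.
* **(R)** $u(x)=\int[I_\alpha(x-y)-I_\alpha(y)]f(y)\,dy$, with $\|u\|=(\|f\|_p^p+\|f\|_{p_0}^p)^{1/p}$. Here $1\le p_0<p$ is fixed.

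The constants in $C$ and $O(\cdot)$ depend only on $N$ and $p$, and on $p_0$ in case (R). We write
$$Du(x,z)=\frac{u(x)-u(z)}{|x-z|}.$$

### 1.1. The best previous results

The almost Lipschitz estimate
$$|Du(x,z)|\le C\big(1+\big|\log|x-z|\big|\big)^{1/q}\|u\| \tag{1}$$
is due to Brezis and Wainger [7] for (B). For (R) it is the main theorem of Garg and Spector [12], which extends a result of Yudovich for compactly supported $f$.

The exponent $1/q$ is optimal; see [10]. The optimal integral refinement, due to Haroske and Triebel [14, 19], is
$$\int_0^{1/2}\Big(\frac{\sup_{|x-z|\le t}|u(x)-u(z)|}{t\log(1/t)}\Big)^p\frac{dt}t\le C\|u\|^p. \tag{2}$$
Optimal moduli of continuity are also known in Lorentz–Karamata and Orlicz settings [13, 8, 3]. These results describe the uniform modulus of continuity, up to unspecified multiplicative constants. They do not describe how the increments of $u$ at different places constrain one another.

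### 1.2. New results

A *configuration* is a finite family $(x_i,z_i,c_i)$ with $x_i\ne z_i$ in $\mathbb R^N$ and $c_i\in\mathbb R$. Put
$$r_i=|x_i-z_i|,\qquad a_i=c_i\frac{x_i-z_i}{r_i},\qquad M=\sum_i|c_i|,$$
$$W=\int_0^1\int_{\mathbb R^N}\Big|\sum_{i:\ r_i<t,\ |x_i-y|<t}a_i\Big|^q\,\frac{dy}{|B(0,t)|}\,\frac{dt}t .$$

**Theorem 1.** *In each of the classes (B) and (R), every configuration satisfies*
$$\sup_{\|u\|\le1}\Big|\sum_ic_i\,Du(x_i,z_i)\Big|^q=A^qW+O(M^q). \tag{3}$$

The constant in the error term does not depend on the number of pairs. No separation or sign condition is imposed.

For one pair at distance $r$, with $c_1=1$, we have $W=\log^+(1/r)$. Thus the simplest case of (3) sharpens (1) to
$$\sup_{\|u\|\le1}|u(x)-u(z)|=r\Big(A^q\log^+\frac1r+O(1)\Big)^{1/q}. \tag{4}$$
The proof shows that $A$ is also the best constant as $r\to0$ for the norm $\|f\|_p+\|f\|_{p_0}$ used in [12]. For Poisson's equation ($\alpha=2$, $p=N\ge2$) one has $\gamma_1=1/|\mathbb S|$. In the plane this gives $A=1/(2\sqrt\pi)$.

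For two pairs of length $r$ with $r\le d=|x_1-x_2|\le1$, one has
$$W=|a_1+a_2|^q\log\frac1d+(|a_1|^q+|a_2|^q)\log\frac dr+O(M^q).$$
So (3) records both the clustering of the pairs and the cancellation between their directions.

Unlike (1) and (2), the many-point inequality has a converse, and the converse holds with the same constant.

**Theorem 2.** *Let $E\subset\mathbb R^N$ be any set and let $\varphi:E\to\mathbb R$. The following are equivalent.*

1. *There is $u$ in class (B) with $\|u\|\le1$ such that $\varphi-u$ is Lipschitz on $E$.*
2. *There is $L<\infty$ such that $|\sum_ic_iD\varphi(x_i,z_i)|\le AW^{1/q}+LM$ for all configurations in $E$.*

The next theorem identifies the difference quotients themselves, up to a bounded error and with no loss of norm. For scalar or vector $g\in L^p$, put
$$\mathcal G_rg(w)=\int_{|y-w|>r}G_s(w-y)g(y)\,dy .$$
Vectors carry the Euclidean norm. Consider the relation
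$$\big|u(x)-u(z)-\kappa\,\mathcal G_rg(w)\cdot(x-z)\big|\le Lr\quad\text{whenever } r=|x-z|>0,\ |w-x|\le r. \tag{5}$$

**Theorem 3.**

*(a) For every $u$ in class (B) or (R), there are $g\in L^p(\mathbb R^N;\mathbb R^N)$ and $L\ge0$ satisfying (5) and*
$$\|g\|_p^p+(L/C)^p\le\|u\|^p.$$

*(b) For every $g\in L^p(\mathbb R^N;\mathbb R^N)$, there are $u$ in class (B) and $L\ge0$ satisfying (5) and*
$$\|u\|^p+(L/C)^p\le\|g\|_p^p.$$

To state the consequences, we use the Bessel capacity
$$\operatorname{Cap}(E)=\inf\{\|g\|_p^p:\ g\ge0,\ G_s*g\ge1\text{ on }E\}.$$
For a function $\Phi\ge0$ of pairs of distinct points, define
$$\Phi^*(w)=\sup_{|w-x|<|x-z|}\Phi(x,z),\qquad [\Phi]^p=\int_0^\infty\min\big\{1,\operatorname{Cap}\{\Phi^*>\tau\}\big\}\,d(\tau^p).$$
Put $Su=|Du|^*$. In particular, $|u(x)-u(z)|\le Su(x)\,|x-z|$ for all $x\neq z$.

**Corollary 4.** *Let $u$ be in class (B) or (R), with $\|u\|\le1$.*

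*(i) Every unit ball $B$ satisfies $\int_B\exp\big(N(Su/A)^q\big)\,dw\le C$. The factor $N$ cannot be increased.*

*(ii) If $0<\operatorname{Cap}(E)<\infty$, then, with the supremum taken over class (B),*
$$\sup_{\|v\|\le1}\ \inf_E\,(Sv)^q=\kappa^q\operatorname{Cap}(E)^{1-q}+O(1).$$

*(iii) One has $[\,|Du|\,]\le C$. Conversely, if $[\Phi]\le1$, there are $u_1,\dots,u_N$ in class (B), with $\|u_j\|\le C$, such that $\Phi\le C+\sum_j|Du_j|$ at every pair.*

*(iv) For $0<\varepsilon\le1$ there is a homeomorphism $\Psi$ of $\mathbb R^N$ such that $u\circ\Psi^{-1}$ is $(C/\varepsilon)$-Lipschitz, $\|\Psi-\mathrm{id}\|_{H^{\alpha,p}}\le C\varepsilon$, and*
$$\max_{|z-x|=r}|\Psi(z)-\Psi(x)|\le(1+\varepsilon)\min_{|z-x|=r}|\Psi(z)-\Psi(x)|\qquad(x\in\mathbb R^N,\ r>0).$$

Part (iii) is the optimal size estimate in the following sense. Let $\|\cdot\|_Y$ be any monotone seminorm on functions of pairs, possibly infinite, such that $\|1\|_Y<\infty$ and $\|Du\|_Y\lesssim\|u\|$ on class (B). Then (iii) gives $\|\Phi\|_Y\lesssim[\Phi]$ for every $\Phi\ge0$. Both (1) and (2) are estimates of this form.

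Part (iii) is strictly stronger than either. For $0<\nu<1/q$, the function $\Phi=(\log^+(1/|x-z|))^\nu$ has finite norm in the sense of both (1) and (2), but $\Phi^*\equiv\infty$.

### 1.3. Related work and method

For a single pair, the value of $A$ comes from a direct kernel computation. Constants of this kind occur in the sharp exponential inequalities of Adams [1] and Fontana–Morpurgo [11]. The substance of Theorem 1 is its uniformity over all configurations.

The quantity $W$ is a vector-valued Wolff energy. For positive measures, Wolff's inequality [15] compares such energies with norms of potentials up to multiplicative constants.

The principle that two critical energies agree up to an $L^1$ error when their spherical means agree goes back to Maz'ya [17]. He proved it for $p=2$ with the constant that appears here, $\kappa^2=1/N$. His conjectured $\Phi$-inequalities were proved by Stolyarov [18]; see also [16].

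Letting $r\to0$ in Theorem 3(b) writes a vector field in $H^{N/p,p}$ as a gradient plus a bounded field. This is a decomposition of Bourgain–Brezis type [5, 6, 17]. Such decompositions in the critical Sobolev scale, and their connection with $\Phi$-inequalities, are the subject of the recent preprints [4, 9]. We do not claim that qualitative statement as new.

Our proof does not use these results. We delete pairs one at a time, always choosing a pair around which the others are sparsely distributed. Near that pair we use the radial approximation found in the proof of [17, Theorem 1]. The proofs of Theorems 1–3 are self-contained. Corollary 4 uses two classical inequalities, stated in Section 7.

## 2. Kernels and the energy formula

Call $\chi\in C^1(0,\infty)$ a *profile* if, for some $\delta_0>0$,
$$|\chi(t)|+t|\chi'(t)|\le C,\qquad |\chi(t)-\mathbf 1_{t<1}|\le C\min(t,1/t)^{\delta_0}.$$
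For $\nu>0$, the function
$$\chi_\nu(t)=\frac1{\Gamma(\nu)}\int_0^\infty e^{-\tau-t^2/(4\tau)}\tau^{\nu-1}\,d\tau$$
is a profile with values in $(0,1)$. To see this, use $1-e^{-y}\le y^\epsilon$ with $0<\epsilon<\min(1,\nu)$, and $(1+y)e^{-y}\le C\min(1,1/y)$.

The standard formula
$$G_\nu(x)=\frac1{\Gamma(\nu/2)}\int_0^\infty e^{-t}(4\pi t)^{-N/2}e^{-|x|^2/(4t)}t^{\nu/2-1}\,dt$$
and the substitution $t=|x|^2/(4\tau)$ give
$$G_s(x)=\gamma_0|x|^{-\lambda}\chi_{\lambda/2}(|x|),\qquad \nabla G_\alpha(x)=-\gamma_1x|x|^{-\lambda-1}\chi_{(\lambda+1)/2}(|x|).$$

Fix a radial kernel $k$ with
$$\nabla k(x)=-\gamma_1x|x|^{-\lambda-1}\chi(|x|),$$
where $\chi$ is a profile. We shall take either $k=G_\alpha$ or a fixed truncation of $I_\alpha$.

Given a configuration and arbitrary points $w_j$ with $|w_j-x_j|\le r_j$, define
$$P_j(y)=c_j\,\frac{k(x_j-y)-k(z_j-y)}{r_j},\qquad Q_j(y)=a_j\,G_s(w_j-y)\mathbf 1_{|w_j-y|>r_j}.$$
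For almost every $y$,
$$P_j(y)=\int_0^1a_j\cdot\nabla k\big(z_j+\tau(x_j-z_j)-y\big)\,d\tau. \tag{6}$$
If $N\ge2$, this holds for all $y$ off the segment $[z_j,x_j]$. If $N=1$, then $\lambda<1$ and $k$ is locally absolutely continuous.

**Proposition 5.** *Uniformly over all configurations and all choices of the $w_j$,*
$$\Big\|\sum_jP_j\Big\|_q^q=A^qW+O(M^q),\qquad \Big\|\sum_jQ_j\Big\|_q^q=A_0^qW+O(M^q).$$

For the proof, fix exponents $\mu$ and $\beta$ with
$$\max(0,\lambda-1)<\mu<\lambda,\qquad q<\beta<N/\mu,$$
and put
$$b=\max\{1,(q-1)\beta'\},\qquad \eta=\min(1,q-1),\qquad \delta=\min\{\delta_0,\tfrac12,\tfrac1b,\lambda-\mu\}.$$
Here $\beta'$ is the conjugate exponent of $\beta$, and $\delta_0$ is chosen to work for both $\chi$ and $\chi_{\lambda/2}$. Since $\beta'<p$, we have $q-1\le b<q$. Finally, put
$$h(t)=\min(t,1/t)^\delta .$$

## 3. Choosing the pair to delete

**Lemma 6.** *Let $(X,\varrho)$ be a finite nonempty metric space with weights $m_j\ge0$ of total mass $M$. There is $i\in X$ such that*
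$$\sum_{n\in\mathbb Z}\Big(\sum_{j\ne i}m_j\,h\big(2^n/\varrho(i,j)\big)\Big)^\eta\le C(\delta,\eta)M^\eta. \tag{7}$$

For $\eta=1$ every point has this property. For $\eta<1$ the choice of $i$ matters.

*Proof.* We construct nested closed balls $B_l$ with centres $y_l$ and radii $R_l$. Start with any $y_0$ and any $R_0>\operatorname{diam}X$. Given $B_l$, let
$$R_l'=\max\{\varrho(y,y_l):\ y\in X,\ \varrho(y,y_l)\le R_l/4\}.$$
If $R_l'=0$, stop and put $i=y_l$ and $l_*=l$.

Otherwise choose $y'$ at distance $R_l'$ from $y_l$, and put $R_{l+1}=R_l'/4$. The closed balls of radius $R_{l+1}$ about $y_l$ and $y'$ are disjoint subsets of $B_l$. Let $B_{l+1}$ be one of them with least mass.

Since $R_{l+1}\le R_l/16$ and $X$ is finite, the process stops. The mass of $B_l$ is at most $2^{-l}M$. Backward induction on $l$ gives
$$\varrho(i,y_l)\le\tfrac98R_l'\le\tfrac12R_l .$$

Let $l<l_*$ and $j\in B_l\setminus B_{l+1}$. Then $\varrho(i,j)\ge R_{l+1}/2=R_l'/8$. There are two cases.

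* If $\varrho(j,y_l)\le R_l'$, then $R_l'/8\le\varrho(i,j)\le3R_l'$.
* Otherwise, by the definition of $R_l'$,
$$R_l/4<\varrho(j,y_l)\le\varrho(i,j)+\tfrac98R_l'\le10\,\varrho(i,j).$$
Hence $R_l/40\le\varrho(i,j)\le2R_l$.

For $j\in B_{l_*}\setminus\{i\}$ we have $R_{l_*}/4<\varrho(i,j)\le R_{l_*}$.

Thus $X\setminus\{i\}$ splits into classes, at most two for each $l$. A class of level $l$ has mass at most $2^{-l}M$, and $\varrho(i,\cdot)$ varies on it by a factor of at most $80$. The function $t\mapsto t^\eta$ is subadditive, and $\sup_{d>0}\sum_nh(2^n/d)^\eta<\infty$. Therefore the left side of (7) is at most $C\sum_l(2^{-l}M)^\eta$. ∎

## 4. Proof of Proposition 5

Let $X$ be the index set of the configuration. We compare the three energies
$$\mathcal E_P(X)=A^{-q}\Big\|\sum_jP_j\Big\|_q^q,\qquad \mathcal E_Q(X)=A_0^{-q}\Big\|\sum_jQ_j\Big\|_q^q,\qquad \mathcal E_W(X)=W.$$

### Step 1. Polar coordinates around one pair

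Fix any $i\in X$ and translate so that $x_i=0$. Put $d_j=\max(|x_j|,r_j)$, so that $d_i=r_i$.

For each energy we define a finite measure space $\Theta$, functions $\phi_j$ on $Z=(0,\infty)\times\Theta$, and linear maps $\Omega_\theta$. The space $Z$ carries the measure $\frac{dt}t\,d\theta$.

* For $\mathcal E_P$: $\Theta=\mathbb S$, $\ \phi_j=A^{-1}t^\lambda P_j(t\theta)$, and $\Omega_\theta a=A^{-1}\gamma_1\,a\cdot\theta$.
* For $\mathcal E_Q$: $\Theta=\mathbb S$, $\ \phi_j=A_0^{-1}t^\lambda Q_j(t\theta)$, and $\Omega_\theta a=A_0^{-1}\gamma_0\,a$.
* For $\mathcal E_W$: $\Theta=B(0,1)$ with normalized Lebesgue measure, $\ \phi_j=a_j\mathbf 1_{r_j<t<1}\mathbf 1_{|x_j-t\theta|<t}$, and $\Omega_\theta a=a$.

In all three cases,
$$|\Omega_\theta a|\le C|a|,\qquad \int_\Theta|\Omega_\theta a|^q\,d\theta=|a|^q. \tag{8}$$
Define
$$\psi_j(t,\theta)=\mathbf 1_{d_j<t<1}\,\Omega_\theta a_j,\qquad Z_R=[R,2R)\times\Theta .$$
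The measure of the shell $Z_R$ does not depend on $R$.

### Step 2. Estimates on shells

We claim that in all three cases, for all $R>0$ and $j\in X$,
$$\|\phi_j-\psi_j\|_{L^b(Z_R)}\le C|a_j|\big(h(R/d_j)+h(R)\big), \tag{9}$$
$$\|\phi_i-\psi_i\|_{L^\beta(Z_R)}\le C|a_i|\big(h(R/r_i)+h(R)\big). \tag{10}$$

*The energy $\mathcal E_W$.* Here $\phi_i=\psi_i$, so (10) is trivial. Both $\phi_j$ and $\psi_j$ are bounded by $|a_j|$ and vanish for $t\le d_j/2$. For $t>d_j$ they can differ only where $|\theta|\ge1-d_j/t$, which is a set of measure at most $Nd_j/t$. This proves (9), since $\delta\le1/b$.

*The energies $\mathcal E_P$ and $\mathcal E_Q$, when $R\ge4d_j$.* Let $K=\nabla k$ or $K=G_s$, respectively. Then $|K(y)|\le C|y|^{-\lambda}$ and $|\nabla K(y)|\le C|y|^{-\lambda-1}$.

The point $w_j$ and the segment $[z_j,x_j]$ lie in $\{|\zeta|\le2d_j\}$. For such $\zeta$ and $t\ge4d_j$, we have $|\zeta-t\theta|\ge t/2>r_j$ and
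$$|K(\zeta-t\theta)-K(-t\theta)|\le Cd_jt^{-\lambda-1}.$$
Let $\tilde\chi$ be the profile of $K$. By (6), or by the definition of $Q_j$,
$$|\phi_j-\tilde\chi(t)\Omega_\theta a_j|\le C|a_j|d_j/t.$$
Since $|\tilde\chi(t)-\mathbf 1_{t<1}|\le Ch(t)$, both (9) and (10) follow, even in $L^\infty(Z_R)$.

*The energies $\mathcal E_P$ and $\mathcal E_Q$, when $R<4d_j$.* It suffices to bound the norms of $\phi_j$ and $\psi_j$ separately by $C|a_j|(R/d_j)^\delta$. This is clear for $\psi_j$, which is bounded by $C|a_j|$ and vanishes on $Z_R$ if $2R\le d_j$.

For $\phi_j$ we use the following bound, which reduces to $R=1$ by scaling. If $\nu>0$, $m\ge1$ and $\nu m<N$, then
$$\big\|t^\nu|\zeta-t\theta|^{-\nu}\big\|_{L^m(Z_R)}\le C_{\nu,m}(1+|\zeta|/R)^{-\nu}\qquad(\zeta\in\mathbb R^N). \tag{11}$$
It applies with $(\nu,m)=(\lambda,b)$ and with $(\nu,m)=(\mu,\beta)$.

Consider first $\mathcal E_Q$. We have $|Q_j(y)|\le C|a_j|\max(r_j,|w_j-y|)^{-\lambda}$. If $r_j\ge d_j/2$, this gives the required bound in $L^\infty(Z_R)$. In particular it covers $j=i$. If $r_j<d_j/2$, then $|w_j|\ge d_j/2$, and (11) gives the bound in $L^b(Z_R)$.

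Now consider $\mathcal E_P$. By (6), (11) and Minkowski's inequality, $\|\phi_j\|_{L^b(Z_R)}$ is at most $C|a_j|R^\delta$ times the mean of $|\zeta|^{-\delta}$ over $[z_j,x_j]$. This mean is at most $Cd_j^{-\delta}$. Indeed, if $r_j<d_j/2$, then $|\zeta|\ge d_j/2$ on the segment. If $r_j\ge d_j/2$, we use that the mean over any segment of length $r_j$ is at most $Cr_j^{-\delta}$, because $\delta<1$. This proves (9).

It remains to prove (10) for $\mathcal E_P$. For $\tau\le9r_i$ we have $\tau^{-\lambda}\le Cr_i^{\mu+1-\lambda}\tau^{-\mu-1}$. Since $k$ is radial, for $|y|<8r_i$ this gives
$$|P_i(y)|\le\frac{C|a_i|}{r_i}\Big|\int_{|y|}^{|z_i-y|}\tau^{-\lambda}\,d\tau\Big|\le C|a_i|r_i^{\mu-\lambda}\big(|y|^{-\mu}+|z_i-y|^{-\mu}\big).$$
By (11), $\|\phi_i\|_{L^\beta(Z_R)}\le C|a_i|(R/r_i)^{\lambda-\mu}$. The claim is proved.

Since $\beta>q$, summing (10) over dyadic shells shows that $\phi_i\in L^q(Z)$. The index $i$ was arbitrary, so all the energies are finite.

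### Step 3. Deleting one pair

Put $\varrho(j,j)=0$ and
$$\varrho(j,l)=\max(|x_j-x_l|,r_j,r_l)\qquad(j\ne l).$$
This is a metric on $X$. Choose $i$ by Lemma 6, with weights $m_j=|a_j|$, and use the notation of Step 1 for this $i$. Set
$$F=\sum_{j\ne i}\phi_j,\qquad H=\sum_{j\ne i}\psi_j,\qquad v(t)=\sum_{j\ne i,\ d_j<t}a_j .$$

For each of the three energies,
$$\mathcal E(X)-\mathcal E(X\setminus\{i\})=\int_Z\big(|F+\phi_i|^q-|F|^q\big). \tag{12}$$
For $\mathcal E_P$ and $\mathcal E_Q$ this follows from $\lambda q=N$. For $\mathcal E_W$, deleting $i$ changes the integrand only where $|y|<t$, and there we substitute $y=t\theta$.

By (8),
$$\int_Z\big(|H+\psi_i|^q-|H|^q\big)=\int_{\{r_i<t<1\}}\big(|v(t)+a_i|^q-|v(t)|^q\big)\frac{dt}t=:\Delta . \tag{13}$$
**The number $\Delta$ is the same for all three energies.** We show that (12) and (13) differ by $O(|a_i|M^{q-1})$.

Let $\Sigma=|F|+|H|+|\phi_i|+|\psi_i|$. The map $J(\xi)=|\xi|^{q-2}\xi$ satisfies
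$$|J(\xi)-J(\xi')|\le C(|\xi|+|\xi'|)^{q-1-\eta}|\xi-\xi'|^\eta.$$
Also, $|\xi+\psi|^q-|\xi|^q=q\int_0^1J(\xi+\tau\psi)\cdot\psi\,d\tau$. Replace first $\phi_i$ by $\psi_i$, and then $F$ by $H$. We find that the integrands over $Z$ in (12) and (13) differ by at most
$$C\Sigma^{q-1}|\phi_i-\psi_i|+C|\psi_i|\,\Sigma^{q-1-\eta}|F-H|^\eta. \tag{14}$$
By (8) and (9), $\|\Sigma\|_{L^b(Z_R)}\le CM$ for every $R$.

Since $(q-1)\beta'\le b$, Hölder's inequality and (10) bound the integral of the first term of (14) by
$$C|a_i|M^{q-1}\sum_{n\in\mathbb Z}\big(h(2^n/r_i)+h(2^n)\big)\le C|a_i|M^{q-1}.$$

The second term vanishes on $Z_R$ unless $R>r_i/2$. For such $R$ and $j\ne i$,
$$h(R/d_j)\le C\,h\big(R/\varrho(i,j)\big).$$
Indeed, $\varrho(i,j)=\max(d_j,r_i)$, and if $d_j<r_i$ then $h(R/d_j)\le(r_i/R)^\delta\le Ch(R/r_i)$.

Since $q-1\le b$, Hölder's inequality and (9) bound the integral of the second term by
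$$C|a_i|M^{q-1-\eta}\sum_{n\in\mathbb Z}\Big(Mh(2^n)+\sum_{j\ne i}|a_j|\,h\big(2^n/\varrho(i,j)\big)\Big)^\eta .$$
By (7), this is at most $C|a_i|M^{q-1}$. Hence, for each energy,
$$\mathcal E(X)-\mathcal E(X\setminus\{i\})=\Delta+O(|a_i|M^{q-1}).$$

### Step 4. Iteration

Deleting $i$ therefore changes each of $\mathcal E_P-\mathcal E_W$ and $\mathcal E_Q-\mathcal E_W$ by $O(|a_i|M^{q-1})$. Repeat Step 3 on the remaining configuration until it is empty. The total weight never exceeds $M$, and each index is deleted once. The errors add up to at most
$$CM^{q-1}\sum_i|a_i|=CM^q. \qquad∎$$

## 5. Proof of Theorem 1

Write $P=\sum_jP_j$, and let $\Lambda^q$ denote the left side of (3).

**Class (B).** Take $k=G_\alpha$. Then $\sum_jc_jDu(x_j,z_j)=\int fP$. Hence $\Lambda=\|P\|_q$, and Proposition 5 gives (3).

**Class (R).** Fix a smooth profile $\chi$ equal to $1$ on $(0,\frac12]$ and to $0$ on $[1,\infty)$. Let $k$ be the corresponding compactly supported kernel. Then $I_\alpha-k$ extends smoothly across the origin, and
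$$|\nabla(I_\alpha-k)(x)|\le C(1+|x|)^{-\lambda}.$$
This bound belongs to $L^{p_0'}$, because $p_0'>q$. So the integral defining $u$ converges absolutely, and
$$\sum_jc_jDu(x_j,z_j)=\int fP+O(M\|f\|_{p_0}). \tag{15}$$
Hölder's inequality gives $\Lambda^q\le\|P\|_q^q+CM^q$.

For the reverse inequality, normalize $M=1$. For $1\le m<q$, formula (6) gives $\|P\|_m\le\|\nabla k\|_m<\infty$. Put
$$f=|P|^{q-2}P\,\mathbf 1_{|P|>1},\qquad T=\int_{|P|>1}|P|^q.$$
Then
$$\int fP=\|f\|_p^p=T\ge\|P\|_q^q-\|P\|_1\ge\|P\|_q^q-C.$$
With $m=\max\{1,(q-1)p_0\}<q$, we also have $\|f\|_{p_0}^{p_0}\le\|P\|_m^m\le C$.

By (15), there is a constant $C_1$ such that $T-C_1\le\Lambda(T+C_1)^{1/p}$. Young's inequality gives
$$T+C_1\le\frac{\Lambda^q}q+\frac{T+C_1}p+2C_1.$$
Hence $T\le\Lambda^q+2qC_1$. Thus $\Lambda^q=\|P\|_q^q+O(1)$, and Proposition 5 gives (3). ∎

For one pair at distance $r$, this choice of $f$ has $T=A^q\log^+(1/r)+O(1)$. Therefore, as $r\to0$,
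$$\frac{|Du(x,z)|}{\|f\|_p+\|f\|_{p_0}}\ge\frac{T-C}{T^{1/p}+C}=(A+o(1))\Big(\log\frac1r\Big)^{1/q}.$$
Together with (4), this proves the assertion about the norm used in [12].

## 6. Proofs of Theorems 2 and 3

**Lemma 7.** *Let $(F_\iota)_{\iota\in\mathcal I}$ be any family in $L^q(\mathbb R^N;\mathbb R^m)$, let $(t_\iota)_{\iota\in\mathcal I}$ be real numbers, and let $K>0$. Suppose that one of the following holds for all finitely supported $c=(c_\iota)$:*
$$\Big|\sum c_\iota t_\iota\Big|\le\Big\|\sum c_\iota F_\iota\Big\|_q+K\|c\|_1, \tag{16}$$
$$\Big|\sum c_\iota t_\iota\Big|^q\le\Big\|\sum c_\iota F_\iota\Big\|_q^q+K^q\|c\|_1^q. \tag{17}$$
*Then there are $g\in L^p(\mathbb R^N;\mathbb R^m)$ and $L\ge0$ with $|t_\iota-\int g\cdot F_\iota|\le L$ for every $\iota$. In case (16), $\|g\|_p\le1$ and $L\le K$. In case (17), $\|g\|_p^p+(L/K)^p\le1$.*

*Proof.* Give $L^q\oplus\ell^1(\mathcal I)$ the norm $\|F\|_q+K\|c\|_1$ in the first case, and $(\|F\|_q^q+K^q\|c\|_1^q)^{1/q}$ in the second. The map
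$$\Big(\sum c_\iota F_\iota,\ c\Big)\mapsto\sum c_\iota t_\iota$$
is a linear functional of norm at most $1$ on a subspace. A Hahn–Banach extension is represented by a pair $(g,\ell)\in L^p\oplus\ell^\infty(\mathcal I)$. Then $t_\iota=\int g\cdot F_\iota+\ell_\iota$. Take $L=\|\ell\|_\infty$. The stated bounds express that the dual norm of $(g,\ell)$ is at most $1$. ∎

In the rest of this section $k=G_\alpha$, and $P_\iota,Q_\iota$ are the functions of Section 2 with coefficient $1$.

*Proof of Theorem 2.* Statement 1 implies statement 2 by Theorem 1. Conversely, Proposition 5 gives
$$AW^{1/q}\le\Big\|\sum c_\iota P_\iota\Big\|_q+CM.$$
So statement 2 implies (16), where $\iota=(x,z)$ runs over pairs of distinct points of $E$, $t_\iota=D\varphi(x,z)$, $F_\iota=P_\iota$ and $K=L+C$. Lemma 7 gives $f$ with $\|f\|_p\le1$ and $|D\varphi-D(G_\alpha*f)|\le L+C$ at all such pairs. ∎

*Proof of Theorem 3.* Let $\mathcal I$ be the set of triples $\iota=(x,z,w)$ occurring in (5). Then
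$$\int g\cdot Q_\iota=\mathcal G_rg(w)\cdot\frac{x-z}r .$$

(a) By homogeneity, assume $\|u\|=1$. Theorem 1 and Proposition 5 give
$$\Big|\sum c_\iota Du(x_\iota,z_\iota)\Big|^q\le A^qW+CM^q\le\Big\|\sum c_\iota\kappa Q_\iota\Big\|_q^q+C'M^q.$$
Apply Lemma 7 with $t_\iota=Du(x,z)$ and $F_\iota=\kappa Q_\iota$.

(b) Assume $\|g\|_p=1$ and put $t_\iota=\kappa\int g\cdot Q_\iota$. Hölder's inequality and Proposition 5 give
$$\Big|\sum c_\iota t_\iota\Big|^q\le\Big\|\sum c_\iota\kappa Q_\iota\Big\|_q^q\le\Big\|\sum c_\iota P_\iota\Big\|_q^q+CM^q.$$
Lemma 7 with $F_\iota=P_\iota$ gives a function $f\in L^p$ and a number $L$. Take $u=G_\alpha*f$. ∎

## 7. Proof of Corollary 4

We use two published results.

* **Adams' inequality** [1, Theorem 2]. If $g\in L^p$ is nonzero and supported in a ball $B'$, then
$$\int_{B'}\exp\bigg(\frac N{|\mathbb S|}\bigg|\frac{|\cdot|^{-\lambda}*g}{\|g\|_p}\bigg|^q\bigg)\le C|B'|.$$
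* **The capacitary strong type inequality** [2, Theorem 7.1.1]. If $0\le g\in L^p$, then
$$\int_0^\infty\operatorname{Cap}\{G_s*g>\tau\}\,d(\tau^p)\le C\|g\|_p^p.$$

We also record two consequences of Theorem 3. First, let $\|u\|\le1$, and let $g$ be the Euclidean length of the field given by part (a). Then $\|g\|_p^p+(L/C)^p\le1$ and
$$|Du(x,z)|\le\kappa\,\mathcal G_{|x-z|}g(x)+L,\qquad Su\le\kappa\,G_s*g+L. \tag{18}$$

Second, let $0\le g\in L^p$. Apply part (b) to $ge_1,\dots,ge_N$, where $(e_j)$ is the standard basis. This gives $U=(u_1,\dots,u_N)$ with $\|u_j\|\le\|g\|_p$ and
$$\big|U(x)-U(z)-\kappa\,\mathcal G_rg(w)(x-z)\big|\le C_2\|g\|_p\,r\qquad(|w-x|\le r=|x-z|). \tag{19}$$

**(i)** In (18), write $g=g_1+g_2$ with $g_1=g\mathbf 1_{2B}$. We have $G_s(y)\le\gamma_0|y|^{-\lambda}$ and $G_s\mathbf 1_{|y|>1}\in L^q$. Hence, on $B$,
$$Su\le\kappa\gamma_0\,|\cdot|^{-\lambda}*g_1+C\|g_2\|_p+L.$$
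Now $\|g_1\|_p^p+\|g_2\|_p^p+(L/C)^p\le1$ and $(\kappa\gamma_0)^q=A^q/|\mathbb S|$. Hölder's inequality for three terms gives
$$\Big(\frac{Su}A\Big)^q\le\frac1{|\mathbb S|}\bigg(\frac{|\cdot|^{-\lambda}*g_1}{\|g_1\|_p}\bigg)^q+C,$$
where the first term is omitted if $g_1=0$. Adams' inequality on $2B$ proves the bound.

For sharpness, let $x$ be the centre of $B$ and let $r<1$. By (4), some $u$ with $\|u\|\le1$ satisfies $(Su/A)^q\ge\log(1/r)-C$ on $B(x,r)$. With $N'>N$ in place of $N$, the integral is at least a fixed positive multiple of $r^{N-N'}$. This is unbounded as $r\to0$.

**(ii)** Put $T=\sup_{\|v\|\le1}\inf_ESv$. By the definition of capacity,
$$\sup\Big\{\inf_EG_s*g:\ g\ge0,\ \|g\|_p=1\Big\}=\operatorname{Cap}(E)^{-1/p}.$$
If $\|v\|\le1$, then (18), applied to $v$, and Hölder's inequality give
$$\inf_ESv\le\kappa\operatorname{Cap}(E)^{-1/p}\|g\|_p+L\le\big(\kappa^q\operatorname{Cap}(E)^{1-q}+C^q\big)^{1/q}.$$

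Conversely, let $g\ge0$ with $\|g\|_p=1$, and let $v,L$ come from Theorem 3(b) applied to $ge_1$. In (5) take $x=w$ and $z=w-re_1$, and let $r\to0$. Monotone convergence gives $\kappa\,G_s*g\le Sv+L$ everywhere. Therefore
$$\kappa\inf_EG_s*g\le T\|v\|+L\le(T^q+C^q)^{1/q}.$$
Taking the supremum over $g$ proves (ii).

**(iii)** By (18), for $\tau>2L$ we have $\{Su>\tau\}\subset\{G_s*g>\tau/(2\kappa)\}$. The capacitary strong type inequality gives
$$[\,|Du|\,]^p\le(2L)^p+C\|g\|_p^p\le C.$$

Conversely, suppose $[\Phi]\le1$, and put $E_n=\{\Phi^*>2^n\}$ for $n\ge1$. Then $2^p\min\{1,\operatorname{Cap}(E_1)\}\le1$, so every $E_n$ has capacity less than $1$. It follows that
$$\sum_{n\ge1}2^{np}\operatorname{Cap}(E_n)\le C.$$
Choose $g_n\ge0$ with $G_s*g_n\ge1$ on $E_n$ and $\|g_n\|_p^p\le\operatorname{Cap}(E_n)+4^{-np}$. Then $g=\sup_n2^{n+1}g_n$ satisfies
$$\|g\|_p\le C,\qquad \Phi^*\le2+G_s*g.$$
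Let $U$ be as in (19) for this $g$.

Fix a pair $(x,z)$ at distance $r$. By Fubini's theorem and Hölder's inequality, the mean over $w\in B(x,r)$ of $\int_{|y-w|\le r}G_s(w-y)g(y)\,dy$ is at most
$$Cr^{s-N}\int_{B(x,2r)}g\le C\|g\|_p.$$
So some $w\in B(x,r)$ satisfies $G_s*g(w)\le\mathcal G_rg(w)+C$. For this $w$, (19) gives
$$\Phi(x,z)\le\Phi^*(w)\le C+\mathcal G_rg(w)\le C'+\frac{|U(x)-U(z)|}{\kappa r}.$$
The components of $U/\kappa$ are the required functions.

**(iv)** Take $g$ from (18), so that $\|g\|_p\le1$, and take $U$ from (19) for this $g$. Define
$$\Psi=\mathrm{id}+\frac{\varepsilon}{3C_2}U,\qquad \rho(x,r)=1+\frac{\varepsilon\kappa}{3C_2}\,\mathcal G_rg(x)\ge1 .$$
Then $\|\Psi-\mathrm{id}\|_{H^{\alpha,p}}\le C\varepsilon$. For $|x-z|=r$, (19) with $w=x$ gives
$$\Big(1-\frac\varepsilon3\Big)\rho(x,r)\,r\le|\Psi(x)-\Psi(z)|\le\Big(1+\frac\varepsilon3\Big)\rho(x,r)\,r .$$
The ratio of these two bounds is at most $1+\varepsilon$, which proves the distortion estimate.

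The map $\Psi$ is continuous and satisfies $|\Psi(x)-\Psi(z)|\ge\frac23|x-z|$. It is therefore injective with closed image. By invariance of domain, it is a homeomorphism of $\mathbb R^N$. Finally, (18) gives
$$|u(x)-u(z)|\le\frac C\varepsilon\,\rho(x,r)\,r\le\frac{C'}\varepsilon\,|\Psi(x)-\Psi(z)|. \qquad∎$$
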